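\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\eps{\varepsilon}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Values of analytic functions at rational points, with applications to linear equations in Piatetski-Shapiro sequences}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Let $a,b,c$ be positive integers. We study the set of exponents $\alpha\in[s,t]$ for which $ax+by=cz$ has infinitely many solutions in pairwise distinct terms of the sequence $\lfloor n^\alpha\rfloor$. Matsusaka and Saito gave a lower bound of order $s^{-3}$ for its Hausdorff dimension. We prove that the dimension is exactly $3/s$ for all sufficiently large $s$. For the remaining $s\geq2$ we do not obtain the exact value, but we show that it lies between $2/s$ and $\min(1,3/s)$. The main step is a separation theorem for the values at rational points of an analytic function of two variables which has no algebraic symmetry.

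\section{Introduction}

Fix positive integers $a,b,c$. The Piatetski-Shapiro sequence with exponent $\alpha>1$ is the increasing sequence $(\lfloor n^\alpha\rfloor)_{n\geq1}$. Let $\mathcal S$ be the set of $\alpha>1$ such that
\begin{equation}\label{eq}
a\lfloor k^\alpha\rfloor+b\lfloor m^\alpha\rfloor=c\lfloor n^\alpha\rfloor
\end{equation}
holds for infinitely many triples $(k,m,n)$ of pairwise distinct positive integers. The problem considered here is to compute the Hausdorff dimension
\[
D(s,t)=\dim_H(\mathcal S\cap[s,t]),\qquad 2\leq s<t .
\]
There are about $N^3$ triples of size $N$. Near $s$, a typical one can solve \eqref{eq} only on a set of exponents of diameter about $N^{-s}$. The expected answer is therefore
\begin{equation}\label{expected}
D(s,t)=\min(1,3/s).
\end{equation}

For equations in two variables the corresponding question is well understood. Under natural conditions on the coefficients, Glasscock (2017, 2020) showed that solvability for almost every exponent stops at $\alpha=2$, and Saito (2022) proved that the dimension beyond this threshold is $2/s$. In three variables, Matsusaka and Saito (2021) proved that $D(s,t)>0$ for $s>2$, with an explicit lower bound of order $s^{-3}$ for large $s$. In particular there are uncountably many $\alpha>2$ for which the sequence contains infinitely many three-term progressions. Saito (2023) then obtained upper bounds for the dimension. He showed that almost no $\alpha>3$ belongs to $\mathcal S$ for the equation $x+y=z$, and that almost no $\alpha>10$ does for $x+y=2z$. To our knowledge, $D(s,t)$ has not been determined for any equation in three variables and any $s>3$.

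Our main result, Theorem \ref{main}, establishes \eqref{expected} for all large exponents. For each equation there is a number $s_0$ such that
\begin{equation}\label{result}
D(s,t)=3/s\quad\text{whenever } s_0\leq s<t .
\end{equation}
We also prove that $2/s\leq D(s,t)\leq\min(1,3/s)$ for every $s\geq2$. The proof gives no numerical value for $s_0$, and we do not prove \eqref{expected} for $2<s<s_0$.

The difficulty is in the lower bound. Let $F(x,y)$ be a root $\alpha$ of $ax^\alpha+by^\alpha=c$. The triple $(k,m,n)$ contributes exponents close to $F(k/n,m/n)$, so one has to show that these $N^3$ numbers do not cluster. In two variables the root is a function of a single fraction, and distinct fractions are automatically separated. In three variables, many rational points might lie close to the same level curve of $F$. We show in Theorem \ref{sep} that all but $O(N^{5/2})$ of the values of $F$ at points of denominator at most $N$ are at distance more than $N^{-\tau}$ from all the others. The exponent $\tau$ does not depend on the range of $\alpha$, and \eqref{result} follows with $s_0=3\tau$.

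The proof uses the determinant method of Bombieri and Pila (1989) and the parametrization theorem of Pila and Wilkie (2006). The idea of combining them with a {\L}ojasiewicz inequality, in order to count rational points which are only close to a set, is due to Habegger (2018). In our case the hypersurface $F(p)=F(p')$ contains a dense family of algebraic surfaces, one for each rational exponent, so its algebraic part cannot simply be removed. We give a direct argument, in which only the algebraic surfaces that are graphs over $p$ matter. These are then classified by analytic continuation.

Section \ref{criteria} contains the general statements on dimension and separation. They are applied to \eqref{eq} in Section \ref{PS}, and all these results are proved in Section \ref{proofs}. The facts on definable sets and two counting lemmas are in the appendices.

\section{Criteria for the dimension of limsup sets}\label{criteria}

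We write $|U|$ for the length of an interval $U$. The denominator $q(p)$ of a rational point $p$ is the least common denominator of its coordinates. Two distinct points with denominators at most $N$ are at distance at least $N^{-2}$.

The first criterion is a variant of the regular systems of Baker and Schmidt (1970). It allows the separation to be much smaller than the mean spacing.

\begin{Definition}\label{regular}
Let $\tau\geq1$ and let $I$ be a compact interval of positive length. A sequence $(R_N)$ of finite subsets of $I$ is $\tau$-regular if there is a constant $C$ such that:
\begin{itemize}
\item[(a)] distinct points of $R_N$ are at distance at least $N^{-\tau}$;
\item[(b)] $\#(R_N\cap U)\leq C(N^3|U|+N^2)$ for every $N$ and every interval $U$;
\item[(c)] $\liminf_N N^{-3}\#(R_N\cap U)\geq|U|/C$ for every interval $U\subset I$.
\end{itemize}
\end{Definition}

\begin{Proposition}\label{dim}
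Let $(R_N)$ be $\tau$-regular and let $w>3\tau$. For large $N$ and $r\in R_N$, let $B_N(r)$ be a closed interval of length $N^{-w}$ contained in $[r-N^{-\tau}/4,\,r+N^{-\tau}/4]$. Then
\[
\dim_H\Bigl(\limsup_N\bigcup_{r\in R_N}B_N(r)\Bigr)\geq3/w .
\]
\end{Proposition}

We next describe functions whose values at rational points give regular sequences. Throughout, \emph{definable} means definable in the structure $\R_{\rm an}$ (see Appendix \ref{definable}). An analytic function $f$ on a disc of $\R^2$ is \emph{algebraic} if $Q(p,f(p))=0$ identically for some non-zero real polynomial $Q$. A map is algebraic if its coordinates are.

\begin{Definition}\label{rigid}
Let $\Omega\subset\R^2$ be a non-empty bounded open set, and let $F:\Omega\to\R$ be definable and analytic, with non-vanishing gradient. We call $F$ rigid if every algebraic map $\phi$ from an open disc of $\Omega$ into $\Omega$ which satisfies $F\circ\phi=F$ is the identity.
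\end{Definition}

\begin{Theorem}\label{sep}
Let $F$ be rigid. There is a number $\tau\geq1$ with the following property. For a compact set $K\subset\Omega$, let $\mathcal C_N(K)$ be the set of rational $p\in K$ with $q(p)\leq N$ for which there is a rational $p'\in K$ with
\[
p'\neq p,\qquad q(p')\leq N,\qquad |F(p)-F(p')|\leq N^{-\tau}.
\]
Then $\#\mathcal C_N(K)=O_K(N^{5/2})$.
\end{Theorem}

\begin{Remark}
The function $F$ may be unbounded, and $\tau$ does not depend on $K$. Both points are needed in Section \ref{PS}, where the value of $F$ is itself the exponent of approximation.
\end{Remark}

\begin{Corollary}\label{jarnik}
Let $F$ and $\tau$ be as in Theorem \ref{sep}.
\par\smallskip\noindent
{\rm (i)} Every non-empty open set $W\subset\Omega$ contains sets $P_N$ of rational points, with denominators in $(N/2,N]$, such that $(F(P_N))$ is $\tau$-regular.
\par\smallskip\noindent
{\rm (ii)} Let $w>3\tau$. The set of $\alpha$ such that $|\alpha-F(p)|\leq q(p)^{-w}$ for infinitely many rational $p\in\Omega$ has dimension $3/w$.
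\end{Corollary}

\section{Piatetski-Shapiro sequences}\label{PS}

\subsection{Definition of the exponent function}

For $0<u<1$, put
\[
\gamma_1(u)=\log\frac{cu}{a},\qquad \gamma_2(u)=\log\frac{c(1-u)}{b},\qquad g(u)=u\gamma_1(u)+(1-u)\gamma_2(u).
\]
The function $g$ is strictly convex, and $\gamma_1$, $\gamma_2$, $\gamma_1-\gamma_2$ are strictly monotone. So we can fix an open interval $J$, with closure in $(0,1/2)$, on which none of these four functions vanishes. On $J$,
\[
\Bigl(\frac{\gamma_2}{\gamma_1}\Bigr)'=-\frac{g}{u(1-u)\gamma_1^2}\neq0 .
\]
Hence the map
\begin{equation}\label{coord}
(u,\alpha)\longmapsto(x,y)=\bigl(e^{\gamma_1(u)/\alpha},\,e^{\gamma_2(u)/\alpha}\bigr)
\end{equation}
is an analytic diffeomorphism from $J\times(1,\infty)$ onto a bounded open set $\Omega$. It is definable, because the exponential and the logarithm are used only on compact subintervals of their domains. We call $(u,\alpha)$ the parameters of $(x,y)$, and we set $F(x,y)=\alpha$. Thus
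\[
ax^{F(x,y)}=cu,\qquad by^{F(x,y)}=c(1-u).
\]
On $\Omega$ the numbers $x$, $y$ and $1$ are pairwise distinct.

\begin{Proposition}\label{Frigid}
The function $F$ is rigid.
\end{Proposition}

The next lemma takes care of the integer parts.

\begin{Lemma}\label{floors}
There are a non-empty open interval $J_0\subset J$ and a constant $c_0>0$ with the following property. Let $I\subset(1,\infty)$ be compact and let $n$ be large enough in terms of $I$. If $(k/n,m/n)\in\Omega$ has parameters $(u,r)\in J_0\times I$, then \eqref{eq} holds for all $\alpha$ in a closed subinterval of $[r,r+n^{-r}]$ of length $c_0n^{-r}/\log n$.
\end{Lemma}

\subsection{Results}

\begin{Theorem}\label{main}
Let $a,b,c$ be positive integers and let $s<t$.
\par\smallskip\noindent
{\rm (i)} If $s\geq2$, then $D(s,t)\geq2/s$.
\par\smallskip\noindent
{\rm (ii)} If $s\geq3$, then $D(s,t)\leq3/s$.
\par\smallskip\noindent
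{\rm (iii)} There is a number $s_0=s_0(a,b,c)$ such that $D(s,t)=3/s$ if $s\geq s_0$.
\end{Theorem}

\begin{Example}
For $a=b=c=1$, \eqref{eq} is Fermat's equation with a real exponent. It has no solution when the exponent is an integer $s\geq3$. Yet for large $s$ and every $\eps>0$, the exponents in $[s,s+\eps]$ for which it has infinitely many solutions form a set of dimension exactly $3/s$.
\end{Example}

\begin{Example}
For $a=b=1$ and $c=2$, the solutions are the three-term progressions. By (ii), for almost every $\alpha>3$ the sequence $\lfloor n^\alpha\rfloor$ contains only finitely many of them. This replaces $10$ by $3$ in the result of Saito (2023).
\end{Example}

\section{Proofs}\label{proofs}

\subsection{Proofs of the results of Section \ref{criteria}}

\subsubsection{Proof of Proposition \ref{dim}}

Since $w>3\tau$, we may take $\sigma$ arbitrarily close to $3/w$ with $2/(w-\tau)\leq\sigma<3/w$. Note that $\sigma<1$. We build a Cantor set and a probability measure $\mu$ on it, starting from $I$ at level $0$.

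Suppose that level $j-1$ has been built. By (c), applied to the middle half of each of its intervals $B$, we can choose $N=N_j>N_{j-1}$ so large that each $B$ contains at least $N^3|B|/(4C)$ intervals $B_N(r)$. These are the children of $B$, and they share its mass equally. We also require $4C/|B|\leq N^{3-w\sigma}$. Every child $B'$ of $B$ then satisfies
\begin{equation}\label{mass}
\mu(B')\leq\frac{4C\mu(B)}{N^3|B|}\leq N^{-w\sigma}=|B'|^\sigma .
\end{equation}
By (a), the intervals of level $j$ are at least $N_j^{-\tau}/2$ apart.

Let $U$ be an interval with $N_j^{-w}\leq|U|<N_{j-1}^{-w}$, where $j\geq2$, and write $N=N_j$. It meets at most one interval $B$ of level $j-1$. If $|U|<N^{-\tau}/2$, it meets at most one child of $B$, and $\mu(U)\leq|U|^\sigma$. Otherwise, by (b), it meets at most $C(N^3|U|+2N^2)$ children. Using \eqref{mass} at levels $j$ and $j-1$, and the inequality $w\sigma-2\geq\tau\sigma$, we get
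\[
\mu(U)\leq4C^2|B|^{\sigma-1}|U|+2CN^{2-w\sigma}\leq(4C^2+4C)|U|^\sigma .
\]
By the mass distribution principle the Cantor set has dimension at least $\sigma$. It is contained in the limsup set. $\diamond$

\subsubsection{Proof of Theorem \ref{sep}}

Write $p=(x,y)$ and $p'=(x',y')$, and put
\[
Z=\{(p,p')\in\Omega^2:F(p)=F(p')\},\qquad \Omega_\rho=\{p:\operatorname{dist}(p,\R^2\setminus\Omega)\geq\rho\}.
\]
The set $Z$ is a definable analytic hypersurface of $\Omega^2$, and $\Omega_\rho$ is compact for $\rho>0$. Fix $d$ and $\lambda$ for which Lemma \ref{det} holds with $\eps=1/12$, both for $j=2$ and for $j=3$. A polynomial is called \emph{normalized} if it has degree at most $d$ and its coefficient vector has norm $1$.

The first three steps involve neither $K$ nor rational points. They determine $\tau$.

\medskip\noindent
{\bf Step 1. No non-zero polynomial vanishes on a non-empty open subset of $Z$.}
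Suppose that $Q\neq0$ vanishes on $Z$ near $(p_0,p_0')$. Assume that $\partial_yF(p'_0)\neq0$, the other case being symmetric. Near this point $Z$ is an analytic graph $y'=\psi(p,x')$. Fix $x'$ close to $x'_0$ such that $Q(\cdot,\cdot,x',\cdot)$ is not the zero polynomial. The map $p\mapsto(x',\psi(p,x'))$ is algebraic and preserves $F$. Its first coordinate is constant, which contradicts rigidity.

\medskip\noindent
{\bf Step 2. A quantitative form of Step 1.}
For small $\rho>0$, let $\omega_1(\rho)$ be the infimum of
\[
\sup\{|Q(z')|:z'\in Z,\ |z'-z|\leq\rho\}
\]
over all normalized $Q$ and all $z\in Z\cap\Omega_\rho^2$. Both $Q$ and $z$ range over compact sets. If the infimum were $0$, a limit point $(Q,z)$ of a minimizing sequence would give a normalized polynomial vanishing on $Z\cap B(z,\rho/2)$, contrary to Step 1. So $\omega_1$ is positive. It is also definable, and by (D3) there is $L_1\geq1$ such that
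\begin{equation}\label{om1}
\omega_1(\rho)\geq\rho^{L_1}\quad\text{for all small }\rho .
\end{equation}

\medskip\noindent
{\bf Step 3. A quantitative form of rigidity.}
For normalized polynomials $Q_1,Q_2$ in three variables and $\rho,\delta>0$, let $E(Q_1,Q_2,\rho,\delta)$ be the set of $p\in\Omega_\rho$ for which some $p'\in\Omega_\rho$ satisfies
\begin{equation}\label{defE}
|p-p'|\geq\rho,\qquad Q_1(p,x')=Q_2(p,y')=0,\qquad |F(p)-F(p')|\leq\delta .
\end{equation}
These sets form a definable family. Let $\omega_2(\rho)$ be the infimum of the $\delta\in(0,1]$ for which one of them contains an open disc of radius $\rho$. If there is no such $\delta$, put $\omega_2(\rho)=1$.

Suppose that $\omega_2(\rho)=0$ for some $\rho$. Take $\delta_i\to0$ with corresponding polynomials and discs. Along a subsequence, the polynomials converge to normalized $Q_1,Q_2$, and the centres converge to the centre of an open disc $V$ of radius $\rho$. Each $p\in V$ lies in the $i$-th disc for large $i$. By compactness of $\Omega_\rho$, each $p\in V$ then has a partner $p'\in\Omega_\rho$ satisfying \eqref{defE} with $\delta=0$. By (D2) we can choose $p'=\phi(p)$ analytically on a smaller disc. The map $\phi$ is algebraic, preserves $F$, and moves every point by at least $\rho$. This contradicts rigidity.

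So $\omega_2$ is positive and definable, and there is $L_2\geq1$ such that
\begin{equation}\label{om2}
\omega_2(\rho)\geq\rho^{L_2}\quad\text{for all small }\rho .
\end{equation}
We now fix
\[
\tau=1+\max\bigl((2\lambda+1)L_1,\ 2L_2\bigr).
\]

\medskip\noindent
{\bf Step 4. Close pairs lie on few algebraic sets.}
Let $K\subset\Omega$ be compact and let $N$ be large in terms of $K$. Call $z=(p,p')$ a \emph{close pair} if $p$ and $p'$ are as in the statement. Then $q(z)\leq N^2$. Since the gradient of $F$ does not vanish on $K$, there is $z^*\in Z$ with
\[
|z-z^*|=O_K(N^{-\tau}).
\]
In particular $z$ is within $N^{-2\lambda}$ of $Z$. By Lemma \ref{det} with $H=N^2$, there is a list of $O(N^{1/6})$ non-constant normalized polynomials such that every close pair is a zero of one of them.

Let $Q$ be in this list and let $z$ be a close pair with $Q(z)=0$. Put $\rho=N^{-2\lambda-1}$ and $v=\rho^{L_1}/2$. Then $z^*\in\Omega_\rho^2$ and $|Q(z^*)|=O_K(N^{-\tau})$, so that $|Q(z^*)|<v$. By \eqref{om1}, some $z'\in Z$ with $|z'-z^*|\leq\rho$ satisfies $|Q(z')|>v$. These two points lie in a fixed compact part of the submanifold $Z$, so they are joined in $Z$ by a path of length $O_K(\rho)$. This path meets
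\[
Y_{Q,v}=\{\zeta\in Z:|Q(\zeta)|=v\}.
\]
Hence $z$ is within $N^{-2\lambda}$ of $Y_{Q,v}$.

The sets $Y_{Q,v}$, for $Q$ non-constant and normalized and $v>0$, form a definable family. They have dimension at most $2$, by Step 1 applied to $Q^2-v^2$. Apply Lemma \ref{det} with $H=N^2$ to their projections on the coordinates $(x,y,x')$, and again to their projections on $(x,y,y')$. For each $Q$ we obtain $O(N^{1/3})$ pairs of normalized polynomials. Altogether there is a list of $O(N^{1/2})$ pairs $(Q_1,Q_2)$ such that every close pair satisfies $Q_1(p,x')=Q_2(p,y')=0$ for one of them.

\medskip\noindent
{\bf Step 5. Counting.}
A close pair has $|p-p'|\geq N^{-2}$. By Step 4, $\mathcal C_N(K)$ is therefore covered by $O(N^{1/2})$ sets $E=E(Q_1,Q_2,N^{-2},N^{-\tau})$. By \eqref{om2} and $\tau>2L_2$, such a set contains no open disc of radius $N^{-2}$. So each of its points is within $N^{-2}$ of its boundary $\partial E$.

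The sets $\partial E$ form a definable family of sets of dimension at most $1$. By (D4), each is covered by a bounded number of arcs of bounded length. Thus $E$ is covered by $O(N)$ squares of side $1/N$. Such a square contains $O(1)$ points of each denominator $q\leq N$. Hence $E$ contains $O(N^2)$ rational points of denominator at most $N$, and $\#\mathcal C_N(K)=O_K(N^{5/2})$. $\diamond$

\subsubsection{Proof of Corollary \ref{jarnik}}

We may assume that $\partial_yF\neq0$ on a closed rectangle $K=K_1\times K_2\subset W$. After shrinking $K_1$, there is a compact interval $I$ of positive length contained in $F(\{x\}\times K_2)$ for every $x\in K_1$. Let $P_N$ be the set of rational $p\in K\setminus\mathcal C_N(K)$ with $N/2<q(p)\leq N$ and $F(p)\in I$.

By construction $F$ is injective on $P_N$ and (a) holds. For given $k$ and $n\leq N$, there are $O(N|U|+1)$ integers $m$ with $(k/n,m/n)\in K\cap F^{-1}(U)$. This gives (b). For an interval $U\subset I$, the set $K\cap F^{-1}(U)$ is Jordan measurable, with area $A\gg|U|$. By M\"obius inversion it contains $(7A/(24\zeta(3))+o(1))N^3$ rational points with denominator in $(N/2,N]$. Theorem \ref{sep} removes only $o(N^3)$ of them. This gives (c) and proves (i).

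The lower bound in (ii) follows from (i) and Proposition \ref{dim}. The upper bound holds because $\sum_{p\in\Omega}q(p)^{-w\sigma}$, taken over rational points, converges for $\sigma>3/w$. $\diamond$

\subsection{Proofs of the results of Section \ref{PS}}

\subsubsection{Proof of Proposition \ref{Frigid}}

Let $\phi=(X,Y)$ be an algebraic map from a disc of $\Omega$ into $\Omega$ with $F\circ\phi=F$. Use the coordinates $\xi=\log x$, $\eta=\log y$, and restrict $\phi$ to a set which is a disc in these coordinates. Put $\Phi=(\log X,\log Y)$. By \eqref{coord}, along the ray $(\xi,\eta)=v(\gamma_1(u),\gamma_2(u))$ we have $F=1/v$, and therefore
\begin{equation}\label{ray}
a\exp\Bigl(\frac{\log X}{v}\Bigr)+b\exp\Bigl(\frac{\log Y}{v}\Bigr)=c .
\end{equation}

\medskip\noindent
{\bf The map $\Phi$ is homogeneous of degree one.}
Consider a ray of rational slope which meets the domain. Write $(\gamma_1(u),\gamma_2(u))=\kappa(j_1,j_2)$, with non-zero integers $j_1,j_2$ and $\kappa>0$. On this ray $x=z^{j_1}$ and $y=z^{j_2}$, where $z=e^{\kappa v}$. A non-zero polynomial in $(x,y)$ vanishes identically under this substitution for only finitely many slopes. Excluding finitely many slopes, we may thus regard $X$ and $Y$ as germs of non-zero algebraic functions of $z$.

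These algebraic functions have finitely many zeros, poles and branch points. Choose an interval of admissible $v$ for which the circles $|z|=e^{\kappa v}$ avoid all of them. Continuation around these circles permutes the branches. After some number $M\geq1$ of turns both germs return to themselves, and $\log X$, $\log Y$ increase by $2\pi in_1$, $2\pi in_2$, with integers $n_1,n_2$ independent of $v$. Put
\[
T=2\pi iM/\kappa,\qquad \mu_1=\kappa n_1/M,\qquad \mu_2=\kappa n_2/M,
\]
and consider the real numbers $A_1=\log X-\mu_1v$ and $A_2=\log Y-\mu_2v$. Continue \eqref{ray} along the vertical segment from $v$ to $v+lT$, where $l$ is a positive integer. We obtain
\[
a\,e^{\mu_1+A_1\omega}+b\,e^{\mu_2+A_2\omega}=c\qquad\text{for }\omega=\frac1{v+lT}.
\]
These values of $\omega$ accumulate at $0$, so the identity holds for all complex $\omega$. Its second derivative at $0$ gives $ae^{\mu_1}A_1^2+be^{\mu_2}A_2^2=0$, whence $A_1=A_2=0$.

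Thus $\Phi=v(\mu_1,\mu_2)$ on a segment of the ray, and by analyticity on the whole part of the ray in the domain. Euler's identity $\xi\partial_\xi\Phi+\eta\partial_\eta\Phi=\Phi$ therefore holds on a dense set of rays, hence everywhere.

\medskip\noindent
{\bf The map $\Phi$ is linear.}
Let $f$ be an entry of the Jacobian matrix of $\Phi$, for instance $f=x\,\partial_xX/X$. By homogeneity $f$ is constant along rays. It is also an algebraic function of $(x,y)$, say $Q(x,y,f)=0$ with $Q\neq0$. If $f$ takes the value $f_0$ on a ray of irrational slope $\theta$, then $Q(x,x^\theta,f_0)=0$ on an interval, which forces $Q(\cdot,\cdot,f_0)=0$. Only finitely many $f_0$ have this property. By continuity $f$ is constant. Hence
\[
X=x^{e_1}y^{e_2},\qquad Y=x^{e_3}y^{e_4}
\]
for some real numbers $e_1,\dots,e_4$.

\medskip\noindent
{\bf Conclusion.}
Equation \eqref{ray} now reads
\[
C_1u^{e_1}(1-u)^{e_2}+C_2u^{e_3}(1-u)^{e_4}=1,\qquad C_1,C_2>0,
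\]
where the first term is the parameter $u'\in J$ of the point $\phi(x,y)$. The identity extends analytically to $0<u<1$. Both terms are bounded, so all the exponents are non-negative. Letting $u\to0$ and $u\to1$ gives $e_1e_3=e_2e_4=0$. Moreover $(e_1,e_2)$ and $(e_3,e_4)$ are non-zero, since $X\neq1$ and $Y\neq1$. So either $e_2=e_3=0$ or $e_1=e_4=0$, the other two exponents being positive.

In the first case the endpoints give $C_1=C_2=1$. Then $u^{e_1}=1-(1-u)^{e_4}\sim e_4u$ as $u\to0$, so $e_1=e_4=1$ and $\phi$ is the identity. In the second case the same argument gives $u'=1-u$, which is impossible because $J\subset(0,1/2)$. $\diamond$

\subsubsection{Proof of Lemma \ref{floors}}

Put $\eps=1/(4(a+b))$. Give the torus $(\R/c\Z)^2$ the maximum distance, and let $o$ be the centre of the square $(\eps,2\eps)^2$. Consider the linear flow with velocity $\vec e(u)=(cu/a,\,c(1-u)/b)$.

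Fix an irrational $u_0\in J$. The flow with velocity $\vec e(u_0)$ is minimal. So there is $L$ such that every orbit comes within $\eps/8$ of $o$ during the time interval $[0,L-1]$. Let $J_0\subset J$ be an open interval around $u_0$ on which $|\vec e(u)-\vec e(u_0)|\leq\eps/(8L)$. For $u\in J_0$, every orbit with velocity $\vec e(u)$ then stays within $\eps/3$ of $o$ during a closed subinterval of $[0,L]$ of length $c_0=\eps/(12c)$.

Now put $\alpha=r+v/(n^r\log n)$ with $0\leq v\leq L$. For large $n$ this lies in $[r,r+n^{-r}]$. Since $\log k\sim\log m\sim\log n$, we have, uniformly,
\[
(k^\alpha,m^\alpha)=(k^r,m^r)+v\,\vec e(u)+o(1),\qquad n^\alpha=n^r+v+o(1).
\]
As $ak^r+bm^r=cn^r$, it follows that $ak^\alpha+bm^\alpha-cn^\alpha=o(1)$. For $v$ in an interval of length $c_0$ we can write $k^\alpha=cA+\theta_1$ and $m^\alpha=cB+\theta_2$, with integers $A,B$ and $\theta_1,\theta_2\in(\eps,2\eps)$. Then
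\[
n^\alpha=aA+bB+\frac{a\theta_1+b\theta_2}{c}+o(1),\qquad \frac1{4c}<\frac{a\theta_1+b\theta_2}{c}<\frac1{2c}.
\]
The three integer parts are $cA$, $cB$ and $aA+bB$, and they satisfy \eqref{eq}. $\diamond$

\subsubsection{Proof of Theorem \ref{main}}

\noindent{\bf Proof of Item (i).}
We use the mass transference principle of Beresnevich and Velani (2006) in the following form. Let $0<\sigma<1$ and $\rho_i\to0$. If $\limsup B(x_i,\rho_i^\sigma)$ has full Lebesgue measure in some interval, then $\limsup B(x_i,\rho_i)$ has dimension at least $\sigma$.

Fix $w\in(s,t)$, a compact interval $I\subset(s,w)$ of positive length, and $0<\sigma<2/w$. Consider the triples, with $n$ large, for which $p=(k/n,m/n)$ has parameters in $J_0\times I$. Lemma \ref{floors} gives for each of them a ball of radius $n^{-w}$ on which \eqref{eq} holds, with centre within $n^{-2}$ of $F(p)$. The limsup of these balls is contained in $\mathcal S\cap[s,t]$. We claim that every $\alpha$ in the interior of $I$ satisfies $|F(p)-\alpha|=O(n^{-2})$ for infinitely many of these triples. The principle then gives $D(s,t)\geq\sigma$, and (i) follows on letting $\sigma\to2/w$ and $w\to s$.

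The claim follows from a standard application of Minkowski's theorem along a tangent, as in Beresnevich, Dickinson and Velani (2007). The curve $F=\alpha$ is the graph of a strictly concave function $f$. Choose on it a point $(x_0,f(x_0))$ with parameter in $J_0$, whose tangent has irrational slope and contains no rational point. Only countably many points are excluded. The form
\[
\Lambda(k,m,n)=m-nf(x_0)-f'(x_0)(k-nx_0)
\]
then vanishes at no non-zero integer vector. For each $H>1$, Minkowski's theorem gives such a vector with $0\leq n\leq H$, $|k-nx_0|\leq1$ and $|\Lambda|\leq1/H$. Necessarily $n\to\infty$ as $H\to\infty$. By Taylor's formula $m/n-f(k/n)=O(n^{-2})$. Hence $p\to(x_0,f(x_0))$ and $F(p)-\alpha=O(n^{-2})$, as claimed.

\medskip\noindent{\bf Proof of Item (ii).}
We may assume $s>3$. Fix $3/s<\sigma<1$ and put $C_0=a+b+c$. Implied constants may depend on $a,b,c,s,t,\sigma$. For pairwise distinct $k,m,n$, put
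\[
x=k/n,\qquad y=m/n,\qquad h(\alpha)=ax^\alpha+by^\alpha-c .
\]
The function $h$ is strictly convex. If \eqref{eq} holds with $\alpha\in[s,t]$, then $\alpha$ belongs to
\[
E(k,m,n)=\{\alpha\in[s,t]:|h(\alpha)|\leq C_0n^{-\alpha}\}.
\]
This remains true when the triple is divided by its greatest common divisor. If infinitely many solutions are multiples of one triple, then $\alpha$ is a zero of the corresponding $h$, and there are only countably many such $\alpha$. It therefore suffices to cover the sets $E(k,m,n)$, for primitive triples, by intervals $U$ with $\sum|U|^\sigma<\infty$.

By symmetry in $a$ and $b$ we assume $k<m$. We ignore empty sets, and we may ignore finitely many triples. So $n$ is large and $m\asymp n$. The set $E(k,m,n)$ is contained in
\[
E'=\{\alpha\in[s,t]:|h(\alpha)|\leq C_0n^{-s}\},
\]
which is a union of at most two intervals. Let $\kappa>0$ be a small constant.

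\smallskip\noindent
{\it Case 1: $x\leq\kappa$ and $b\neq c$.} On $E'$ the number $y^\alpha$ is close to $c/b\neq1$, while $x^\alpha\log x$ is small. So $|h'|\gg1$, and the two intervals have length $O(n^{-s})$. The contribution is $O(\sum_nn^{2-s\sigma})$, which is finite.

\smallskip\noindent
{\it Case 2: $x\leq\kappa$ and $b=c$.} On $E(k,m,n)$ we have $|ak^\alpha-c(n^\alpha-m^\alpha)|\leq C_0$, while $|n^\alpha-m^\alpha|\gg|n-m|n^{\alpha-1}$. Hence $m<n$ and
\[
1\leq n-m\ll k(k/n)^{\alpha-1}\leq k^3/n^2 .
\]
Summing over $n>k$, we see that each $k$ occurs in $O(k^2)$ triples. The function $\alpha\mapsto c(n/k)^\alpha(1-y^\alpha)$ equals $a+O(k^{-s})$ on $E(k,m,n)$, and its logarithmic derivative is at least $\log(1/\kappa)$. So $E(k,m,n)$ has diameter $O(k^{-s})$. The contribution is $O(\sum_kk^{2-s\sigma})$.

\smallskip\noindent
{\it Case 3: $x>\kappa$ and $a+b=c$.} Put $j=\max(|k-n|,|m-n|)$, so that $1\leq j\ll n$. We have $h(0)=0$ and $h''\gg(j/n)^2$ on $[0,t]$. Thus
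\[
\alpha h'(\alpha)-h(\alpha)=\int_0^\alpha\beta h''(\beta)\,d\beta\gg(j/n)^2 .
\]
It follows that $h'\gg(j/n)^2$ on $E'$, whose components have length $O(n^{-s}(n/j)^2)$. The contribution is at most a constant times
\[
\sum_nn^{-s\sigma}\sum_{j\ll n}j\,(n/j)^{2\sigma}\ll\sum_nn^{2-s\sigma}.
\]

\smallskip\noindent
{\it Case 4: $x>\kappa$ and $a+b\neq c$.} The point $(x,y)$ stays in a compact subset of $(0,\infty)^2\setminus\{(1,1)\}$, so $h''\asymp1$ on $[s-1,t+1]$. Let $N/2<n\leq N$ with $N$ a power of $2$, and put
\[
\delta_0=\max\bigl(N^{-s/2},\ \min_{E'}|h'|\bigr).
\]
The components of $E'$ have length $O(N^{-s}/\delta_0)$. We claim that, for $\delta\geq N^{-s/2}$,
\begin{equation}\label{claim}
\text{the number of these triples with }\delta_0\leq\delta\text{ is }O(N^3\delta+N).
\end{equation}

We may assume that $\delta$ is small. Then $h$ has a critical point $\alpha_*$ within $O(\delta)$ of a point of $E'$, and $h(\alpha_*)=O(\delta^2)$. Put $P=\alpha_*(\log x,\log y)$ and
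\[
\Theta(\xi,\eta)=(ae^\xi+be^\eta-c,\ a\xi e^\xi+b\eta e^\eta).
\]
The point $P$ lies in a fixed compact set, and $\Theta(P)=O(\delta^2)$. A zero $(\xi,\eta)$ of $\Theta$ is not the origin, so it satisfies $\xi\eta<0$. The Jacobian determinant $abe^{\xi+\eta}(\eta-\xi)$ is therefore non-zero there. By compactness and the inverse function theorem, $P$ is within $O(\delta^2)$ of one of finitely many zeros. Hence $y=x^\theta+O(\delta^2)$, where $\theta=\eta/\xi<0$ belongs to a fixed finite set. Lemma \ref{convex} now gives \eqref{claim}.

Summing over the powers of two $\delta$ with $N^{-s/2}\leq\delta\ll1$, the contribution of these triples is at most a constant times
\[
\sum_\delta(N^3\delta+N)(N^{-s}/\delta)^\sigma\ll N^{3-s\sigma}+N^{1-s\sigma/2}.
\]
This is summable over the powers of two $N$, which proves (ii).

\medskip\noindent{\bf Proof of Item (iii).}
By Proposition \ref{Frigid}, Theorem \ref{sep} applies to $F$. Let $\tau$ be the exponent it provides, and put $s_0=3\tau$. Let $s_0\leq s<w<t$, and let $I\subset(s,w)$ be a compact interval of positive length. Apply Corollary \ref{jarnik}(i) to the set $W$ of points whose parameters lie in the interior of $J_0\times I$.

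Let $r=F(p)$ with $p=(k/n,m/n)\in P_N$ and $n=q(p)$. For large $N$,
\[
c_0n^{-r}/\log n\geq N^{-w}\qquad\text{and}\qquad n^{-r}\leq N^{-\tau}/4 .
\]
So Lemma \ref{floors} provides an interval $B_N(r)$ as in Proposition \ref{dim}, on which $(k,m,n)$ solves \eqref{eq}. The integers $k,m,n$ are pairwise distinct and $n>N/2$. The limsup of these intervals is therefore contained in $\mathcal S\cap[s,t]$. Since $w>3\tau$, we obtain $D(s,t)\geq3/w$. Letting $w\to s$ and using (ii) completes the proof. $\diamond$

\appendix

\section{Definable sets}\label{definable}

The definable sets of $\R_{\rm an}$ are obtained from the semialgebraic sets, and from the graphs of analytic functions restricted to compact boxes, by products, Boolean operations and projections. A map is definable if its graph is. A definable family is the family of fibres of a definable set. Sets and functions described from definable ones by quantifiers over real variables, in particular by suprema and infima, are definable.

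We use the following facts. For (D1)--(D3), see van den Dries (1986) and van den Dries and Miller (1996). Fact (D4) is the uniform parametrization theorem of Pila and Wilkie (2006), which extends work of Yomdin and Gromov.
\begin{itemize}
\item[(D1)] Projections do not increase dimension. A definable subset with empty interior of a definable $j$-dimensional submanifold has dimension less than $j$. The boundary of a definable subset of $\R^2$ has dimension at most $1$.
\item[(D2)] If the projection of a definable set contains an open disc, then the projection has an analytic section over some smaller disc.
\item[(D3)] If $\omega:(0,\rho_0)\to(0,\infty)$ is definable, there is $L$ such that $\omega(\rho)\geq\rho^L$ for all small $\rho$.
\item[(D4)] Let $(Y_v)$ be a definable family of subsets of a fixed bounded set, each of dimension at most $j$, and let $\nu\geq1$. There is $C$ such that each $Y_v$ is covered by the images of at most $C$ maps of class $C^\nu$ on $(0,1)^j$, whose derivatives of order at most $\nu$ are bounded by $C$.
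\end{itemize}

The next lemma is the determinant method with an error term, as used by Habegger (2018). We include the proof.

\begin{Lemma}\label{det}
Let $j\geq1$ and $\eps>0$. There are $d$ and $\lambda$ with the following property. Let $(Y_v)$ be a definable family of subsets of a fixed bounded subset of $\R^{j+1}$, each of dimension at most $j$. For $H\geq1$, the rational points of denominator at most $H$ within $H^{-\lambda}$ of $Y_v$ lie on $O(H^\eps)$ algebraic hypersurfaces of degree at most $d$, uniformly in $v$.
\end{Lemma}

\noindent{\bf Proof.}
Let $M\asymp d^{j+1}$ be the number of monomials of degree at most $d$ in $j+1$ variables. List the monomials in $j$ variables by increasing degree. Let $B$ be the sum of the degrees of the first $M$ of them, and let $\nu$ exceed all these degrees. Then $B\asymp M^{1+1/j}$, so $B/(dM)\to\infty$ as $d\to\infty$. Put $\lambda=dM+1$, and choose $d$ so that $j\lambda/B\leq\eps$.

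We may assume that $H$ is large. Let $\psi$ be one of the maps given by (D4). Divide $(0,1)^j$ into $O(H^\eps)$ cubes of side at most $\ell=H^{-\lambda/B}$. Take $M$ points in one cube, and form the determinant of the $M$ monomials evaluated at their images under $\psi$. Expand each column by Taylor's formula at the centre of the cube, with remainder $O(\ell^\nu)$. Terms in which two columns use the same Taylor monomial vanish. So the determinant is $O(\ell^B)=O(H^{-\lambda})$.

The same bound holds if each image point is moved by $O(H^{-\lambda})$. But at rational points of denominator at most $H$, the determinant is either $0$ or at least $H^{-dM}$ in absolute value. So it is $0$. The matrix of monomials at all the rational points close to the image of the cube thus has rank less than $M$, and these points lie on one hypersurface of degree at most $d$. $\diamond$

\section{Rational points near a convex arc}

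Sharper forms of the following classical estimate are known; see Huxley (1994).

\begin{Lemma}\label{convex}
Let $f$ be of class $C^2$ on a compact interval, with $f''\neq0$, and let $0<\Delta\leq1$. There are $O_f(N^3\sqrt\Delta+N)$ rational points $(x,y)$ of denominator at most $N$ with $|y-f(x)|\leq\Delta$.
\end{Lemma}

\noindent{\bf Proof.}
If $\Delta\geq N^{-2}$, the trivial bound $O(N^2(1+N\Delta))$ suffices. Otherwise divide the interval into $O(N)$ pieces of length at most $\eps/N$, where $\eps$ is a small constant. Three of our points over one piece span a triangle of area $O(\eps N^{-3})$. A non-degenerate triangle with such vertices has area at least $N^{-3}/2$. So the points over one piece are collinear.

Since $f''\neq0$, a line meets the strip $|y-f(x)|\leq\Delta$ in at most two segments, each of length $O(\sqrt\Delta)$. Our points are $N^{-2}$-separated, so each piece carries $O(1+N^2\sqrt\Delta)$ of them. $\diamond$

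\end{document}
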